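\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ms}{\mathord{\curlywedge}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\vol}{vol}

\title{Short proofs on irregular model sets and tameness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fuhrmann, Glasner, J\"ager and Oertel showed that the hull of an irregular
model set has an infinite independence set, and that tame almost automorphic
systems are regular. We derive both theorems from one observation: if a set $A$
of positive Haar measure lies in the closure of an open set $O$, then the
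translations that make $A$ meet $O$ form an open set which is dense near the
identity. This also shortens a related argument of Simon.

In addition, a direct construction gives every Euclidean cut and project scheme
an irregular window whose hull is uniquely ergodic and has zero entropy.
\end{abstract}

\maketitle

\section{Introduction}

Model sets go back to Meyer \cite{Meyer} and are the standard mathematical
description of quasicrystals. They are obtained by projecting to $G$ those
points of a lattice in $G\times H$ whose second coordinate lies in a compact
window $W\subseteq H$. If $\partial W$ is a null set, the resulting dynamics are
well understood \cite{Sch00,BLM}. Fuhrmann, Glasner, J\"ager and Oertel
\cite{FGJO} studied the irregular case, in which $\partial W$ has positive
measure. The purpose of this note is to give short proofs of their main
theorems. All terms are defined in Section~\ref{s.prelim}.

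\begin{thm}[{\cite[Theorem 1.1]{FGJO}}]\label{t.model}
Let $(G,H,\cL)$ be a cut and project scheme of locally compact second countable
abelian groups, and let $W\subseteq H$ be a proper window whose boundary has
positive Haar measure. Then the hull of $\ms(W)$ has an infinite independence
set. In particular, the action of $G$ on the hull is not tame.
\end{thm}

The counterpart for arbitrary acting groups settled a problem of Glasner
\cite[Problem 5.7]{Glasner}.

\begin{thm}[{\cite[Theorem 1.2]{FGJO}}]\label{t.action}
Every tame almost automorphic system $(X,T)$ is a regular extension of its
maximal equicontinuous factor.
\end{thm}

Both theorems reduce to a statement about two open subsets $O_0,O_1$ of a
locally compact group whose closures meet in positive measure
(Proposition~\ref{p.main}). In \cite{FGJO}, this is proved by building a binary
tree of nested balls. The tree is controlled by a sequence of scales fixed in
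advance and by an inductive estimate for the measure of an intersection of $2^n$
translates. Extensions to tuples and to more general minimal systems can be
found in \cite{HLSY,LXZ}.

The argument closest to ours is an earlier one from model theory. Simon
\cite[Theorem 2.4]{Simon} showed that such a pair $O_0,O_1$ has arbitrarily
large finite independent families of translates. He applies Steinhaus' theorem
to the support of Haar measure on $\overline{O_0}\cap\overline{O_1}$. Both of
these ingredients of our proof are thus due to him, and his construction could be
adapted to yield Proposition~\ref{p.main}. It carries along a point for each
pattern, and obtains each new translate through a second induction consisting of
$2^{n+1}$ successive corrections. Our simplification is to write down the set of
translates that fulfil a single requirement. It has the form $O_iA^{-1}$, so it
is open, and it is dense near the identity. All requirements can therefore be
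met at once, and within any dense subgroup. The inner induction and the
auxiliary points disappear, and what remains takes one paragraph. The passage
to dynamics follows the outline of \cite{FGJO}, but needs neither Lusin's
theorem, nor residual sets of generic points, nor the torus parametrisation.

In the opposite direction, irregularity forces neither positive entropy nor the
existence of several invariant measures. This was seen first for Toeplitz
systems \cite{BJL}, and then in \cite[Theorem 1.3]{FGJO} for Euclidean schemes,
by means of a self-similar Cantor set adapted to a circle rotation. We give a
construction that starts from an arbitrary nowhere dense compact set and works
in all dimensions.

\begin{thm}\label{t.example}
Every cut and project scheme $(\R^N,\R^M,\cL)$ with $N,M\geq1$ has a proper
window $W$ with boundary of positive measure such that the hull of $\ms(W)$ is
uniquely ergodic and has zero topological entropy.
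\end{thm}

Section~\ref{s.prelim} collects the background. Theorems~\ref{t.model}
and~\ref{t.action} are proved in Section~\ref{s.tame}, and
Theorem~\ref{t.example} in Section~\ref{s.window}. These two sections are
independent of each other, and no result of \cite{FGJO} is used. We do not
revisit the two-to-one examples or the spectral results of that paper.

\section{Preliminaries}\label{s.prelim}

\subsection{Group actions}\label{s.actions}
A \emph{system} $(X,T)$ is a continuous action of a topological group $T$ on a
compact metric space $X$. Its \emph{Ellis semigroup} $E(X)$ is the closure of
the maps $x\mapsto tx$ in $X^X$. The system is \emph{tame} if
$\#E(X)\leq2^{\aleph_0}$.

Disjoint closed sets $U_0,U_1\subseteq X$ form an \emph{independence pair} if
there are $t_1,t_2,\ldots\in T$ such that for each $a\in\{0,1\}^\N$ some
$x\in X$ satisfies $t_nx\in U_{a_n}$ for all $n$. By compactness, it is enough
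to realise all finite words. A system with an independence pair is not tame.
This is the easy half of \cite[Proposition 6.4]{KL}: given two distinct
ultrafilters on $\N$, let $a$ be $0$ on a member of the first and $1$ on a member
of the second. The limits of $(t_n)$ along the two ultrafilters then differ at
the corresponding point $x$, and so $\#E(X)\geq2^{2^{\aleph_0}}$.

We use the standard description of minimal equicontinuous systems.

\begin{thm}[see {\cite[Chapter 3]{Auslander}}]\label{t.ellis}
Let $(Z,T)$ be minimal and equicontinuous, and fix $z_0\in Z$. Then $E(Z)$ is a
compact metrisable group in which $T$ has dense image. The map
$\pi\colon E(Z)\to Z$, $h\mapsto hz_0$, is continuous, open, onto and
$T$-equivariant. It sends normalised Haar measure to the unique invariant
probability measure $\mu$ on $Z$.
\end{thm}

Let $\beta\colon X\to Z$ be the maximal equicontinuous factor of $(X,T)$. Call
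$x$ an \emph{injectivity point} if $\beta^{-1}(\beta(x))=\{x\}$. The system is
\emph{almost automorphic} if $Z$ is minimal and the injectivity points are
dense in $X$. It is then called \emph{regular} if $\mu$-almost every fibre of
$\beta$ is a singleton.

\subsection{Cut and project schemes and their hulls}\label{s.cps}
A \emph{cut and project scheme} $(G,H,\cL)$ consists of locally compact second
countable abelian groups $G,H$ and a discrete co-compact subgroup
$\cL\subseteq G\times H$ that projects injectively to $G$ and densely to $H$.
Thus $\cL=\{(l,l^*)\mid l\in L\}$ for a subgroup $L\subseteq G$ and a
homomorphism $l\mapsto l^*$ with dense image $L^*$. For $A\subseteq H$, put
\[
 \ms(A)=\{l\in L\mid l^*\in A\},\qquad\text{so that}\qquad
 \ms(A)-l=\ms(A-l^*)\quad(l\in L).
\]
If $A$ is relatively compact, then $\Lambda=\ms(A)$ is \emph{uniformly
discrete}: there is an open neighbourhood $V$ of $0$ with
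$(\Lambda-\Lambda)\cap V\subseteq\{0\}$. A \emph{proper window} is a non-empty
compact set $W=\overline{\inte W}\subseteq H$. The \emph{model set} $\ms(W)$ is
then a Delone set of finite local complexity. It is \emph{irregular} if
$\partial W$ has positive Haar measure.

Two locally finite subsets of $G$ are considered close if they agree on a large
compact set after a small translation. The \emph{hull} $\Omega$ of $\ms(W)$ is
the closure of $\{\ms(W)-g\mid g\in G\}$ in this topology. It is compact and
metrisable, and $G$ acts on it by translation \cite{Sch00}.

As in \cite{FGJO}, we call $S\subseteq G$ an \emph{independence set} (or
\emph{free set}) for $\Omega$ if there is a uniformly discrete set
$\Lambda\supseteq S$ such that each $P\subseteq S$ equals $\Gamma\cap S$ for
some $\Gamma\in\Omega$ with $\Gamma\subseteq\Lambda$. In this situation, take
$V$ as above and consider the disjoint closed sets
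\[
 U_0=\{\Gamma\in\Omega\mid\Gamma\cap V=\emptyset\},\qquad
 U_1=\{\Gamma\in\Omega\mid0\in\Gamma\}.
\]
For $\Gamma\subseteq\Lambda$ and $s\in S$, the translate $\Gamma-s$ lies in
$U_1$ if $s\in\Gamma$, and in $U_0$ otherwise. Hence an infinite independence set
yields an independence pair and rules out tameness.

\subsection{Steinhaus' theorem}
We recall this classical fact with its usual proof \cite{Stromberg}.

\begin{lem}\label{l.steinhaus}
Let $H$ be a locally compact second countable group with left Haar measure $m$.
If $A\subseteq H$ is a Borel set with $m(A)>0$, then $AA^{-1}$ is a
neighbourhood of the identity $e$.
\end{lem}

\begin{proof}
We may assume that $A$ is compact. Take an open set $U\supseteq A$ with
$m(U)<2m(A)$. For $h$ near $e$ we have $hA\subseteq U$, so $hA$ meets $A$.
\end{proof}

\section{Tameness and regularity}\label{s.tame}

\subsection{Model sets}
The following proposition is the heart of both theorems. The group $H$ need not
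be abelian.

\begin{prop}\label{p.main}
Let $H$ be a locally compact second countable group with left Haar measure $m$,
and let $T\subseteq H$ be dense. Let $O_0,O_1\subseteq H$ be disjoint open sets
such that $C=\overline{O_0}\cap\overline{O_1}$ has positive measure. Then there
are $t_1,t_2,\ldots\in T$ such that for all $n\in\N$ and $a\in\{0,1\}^n$, some
$h\in C$ satisfies
\[
 t_jh\in O_{a_j}\qquad(j=1,\ldots,n).
\]
\end{prop}

\begin{proof}
Let $D$ be the support of $m|_C$, so that $\emptyset\neq D\subseteq C$ and every
non-empty relatively open set $A\subseteq D$ has positive measure. For such $A$
and $i\in\{0,1\}$, the set
\[
 \{t\in H\mid tA\cap O_i\neq\emptyset\}=O_iA^{-1}
\]
is open. Its closure contains $\overline{O_i}\,A^{-1}\supseteq AA^{-1}$, so by
Lemma~\ref{l.steinhaus} it is dense in a neighbourhood of $e$. Finitely many
open sets that are dense near $e$ have non-empty open intersection, and hence a
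common point in $T$. Now suppose that $t_1,\ldots,t_n$ have been chosen so that
the relatively open sets
\[
 A_a=\{h\in D\mid t_jh\in O_{a_j}\text{ for }j\leq n\}\qquad(a\in\{0,1\}^n)
\]
are non-empty; for $n=0$, the only such set is $D$. Choose $t_{n+1}\in T$ in all
the sets $O_iA_a^{-1}$. Then all the sets $A_{ai}$ are non-empty, and the
induction continues.
\end{proof}

Since $O_0$ and $O_1$ are disjoint, the elements $t_n$ are pairwise distinct.

\begin{proof}[Proof of Theorem~\ref{t.model}]
Put $O_0=H\setminus W$ and $O_1=\inte W$. As $W$ is proper,
$\overline{O_0}\cap\overline{O_1}=\partial W$. Proposition~\ref{p.main} with
$T=L^*$ gives a sequence $t_n=s_n^*$, where $s_n\in L$. We claim that
$S=\{s_1,s_2,\ldots\}$ is an independence set with $\Lambda=\ms(W-K)$, where $K$
is any compact neighbourhood of $W$.

Let $P\subseteq S$, and put $a_j=1$ if $s_j\in P$ and $a_j=0$ otherwise. For
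each $n$, the open set of all $h\in\inte K$ with $s_j^*+h\in O_{a_j}$ for
$j\leq n$ is non-empty. It therefore contains $l_n^*$ for some $l_n\in L$. The
translate
\[
 \Gamma_n=\ms(W)-l_n=\ms(W-l_n^*)\subseteq\Lambda
\]
agrees with $P$ on $\{s_1,\ldots,s_n\}$. Since $\Lambda$ is countable and
locally finite, a diagonal argument gives a subsequence of $(\Gamma_n)$ that is
eventually constant on each compact subset of $G$. Its limit $\Gamma$ belongs to
$\Omega$ and satisfies $\Gamma\subseteq\Lambda$ and $\Gamma\cap S=P$. The case
$P=S$ shows that $S\subseteq\Lambda$. This proves the claim, and non-tameness
follows by Section~\ref{s.cps}.
\end{proof}

\begin{rem}
The conclusion also holds if $H=\R/\Z$ and the boundary of the proper window $W$
is a Cantor set of any measure \cite[Theorem 3.1]{FGJO}. The same induction
proves this, with $D=\partial W$. Each gap of $D$ lies in $O_0$ or in $O_1$. A
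non-empty relatively open set $A\subseteq D$ contains a point that is not an
endpoint of a gap, and gaps of both kinds accumulate at this point. So $A$
contains the left endpoint of a gap in $O_i$, for $i=0,1$. Consequently, $O_i-A$
contains an arc $(0,\delta)$, and again finitely many such sets have a common
point in $T$.
\end{rem}

\subsection{Almost automorphic actions}
Here we apply the proposition to the compact group $H=E(Z)$, with the notation
of Section~\ref{s.actions}.

\begin{proof}[Proof of Theorem~\ref{t.action}]
Suppose that $(X,T)$ is almost automorphic but not regular. Each point of $Z$
with more than one preimage lies in $\beta(U_0)\cap\beta(U_1)$ for two sets
$U_0,U_1$ with disjoint closures, taken from a fixed countable base of $X$.
Hence one such pair satisfies $\mu(\beta(U_0)\cap\beta(U_1))>0$. The sets
\[
 O_i=\{h\in H\mid\beta^{-1}(\pi(h))\subseteq U_i\}
    =H\setminus\pi^{-1}(\beta(X\setminus U_i))\qquad(i=0,1)
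\]
are open and disjoint.

We have $\pi^{-1}(\beta(U_i))\subseteq\overline{O_i}$. Indeed, if an open set
$V\subseteq H$ meets $\pi^{-1}(\beta(U_i))$, then $U_i\cap\beta^{-1}(\pi(V))$ is
open and non-empty, so it contains an injectivity point $x$. Any $h\in V$ with
$\pi(h)=\beta(x)$ lies in $O_i$.

It follows that $\overline{O_0}\cap\overline{O_1}$ has positive Haar measure.
Proposition~\ref{p.main}, applied to the image of $T$ in $H$, gives
$t_1,t_2,\ldots\in T$. Given $a\in\{0,1\}^n$, take $h$ as in the proposition and
any $x\in\beta^{-1}(\pi(h))$. Then $\beta(t_jx)=\pi(t_jh)$, and therefore
$t_jx\in U_{a_j}$ for $j\leq n$. Thus $\overline{U_0},\overline{U_1}$ form an
independence pair, and $(X,T)$ is not tame.
\end{proof}

\section{Construction of a window with sparse holes}\label{s.window}

We remove from a cube a sequence of small cubes that accumulate on a set of
positive measure. They are placed so that all but finitely many of them,
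taken together, delete only a sparse set of points from the model set. Windows
with sparse holes also underlie the criterion of locally disjoint complements
in \cite{FGJO}; compare \cite[Example 5.1]{DK}. Passing unique ergodicity and
zero entropy to limits in uniform density is a familiar device, see \cite{DI}.

Fix a scheme $(\R^N,\R^M,\cL)$, and write $B_R(x)$ for closed balls in $\R^N$.
A set $E\subseteq\R^N$ \emph{has uniform density} if
$\#(E\cap B_R(x))/\vol B_R(0)$ converges to a constant as $R\to\infty$,
uniformly in $x$. We need three standard facts. In the last two, $\Gamma$ is a
Delone set of finite local complexity in $\R^N$.
\begin{enumerate}
\item[(F1)] If $A\subseteq\R^M$ is bounded and $\partial A$ is a null set, then
$\ms(A)$ has uniform density \cite{Sch98}.
\item[(F2)] The hull of $\Gamma$ is uniquely ergodic if
$\{g\in\R^N\mid g+P\subseteq\Gamma\}$ has uniform density for each finite
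non-empty $P\subseteq\Gamma$ \cite[Theorem 2.7]{LMS}.
\item[(F3)] The topological entropy of the hull of $\Gamma$ equals
$\limsup_{R\to\infty}\log p(R)/\vol B_R(0)$, where $p(R)$ is the number of
patches $(\Gamma-l)\cap B_R(0)$ with $l\in\Gamma$ \cite[Theorem 1]{BLR}.
\end{enumerate}

\subsection{The window}
Let $Q=[-1,1]^M$, and let $C\subseteq\inte Q$ be compact, nowhere dense and of
positive measure. Take a sequence $(c_k)$ in $C$ that accumulates at every point
of $C$. Take $l_1,l_2,\ldots\in L$ such that the $l_i^*$ are distinct points of
$Q$, and let $F_k=\{l_i^*-l_j^*\mid i,j\leq k\}$. These finite sets increase
with $k$, are symmetric, and contain $0$. Choose open axis-parallel cubes $J_k$
recursively so that
\begin{enumerate}
\item[(a)] $\overline{J_k}$ lies in $\inte Q$ and in the $1/k$-neighbourhood of
$c_k$;
\item[(b)] $\overline{J_k}$ is disjoint from $C+F_k$ and from
$\overline{J_j}+F_j$ for all $j<k$;
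\item[(c)] $J_k\cap(J_k+f)=\emptyset$ for all $f\in F_k\setminus\{0\}$.
\end{enumerate}
This is possible. By (b) and symmetry, the compact sets $\overline{J_j}+F_j$
with $j<k$ miss $C$, so they miss a neighbourhood of $c_k$. The set $C+F_k$ is
closed and nowhere dense, and (c) holds for every sufficiently small cube. Put
\[
 W=Q\setminus\bigcup_{k\geq1}J_k,\qquad
 W_n=Q\setminus\bigcup_{k<n}J_k,\qquad
 V_n=\bigcup_{k\geq n}J_k.
\]

\begin{lem}\label{l.proper}
The window $W$ is proper, and $C\subseteq\partial W$.
\end{lem}

\begin{proof}
The cubes $\overline{J_k}\subseteq\inte Q$ are pairwise disjoint, miss $C$, and
accumulate only on $C$. Near a point outside $C$, the compact set $W$ therefore
agrees with one of the proper sets $W_n$. Hence
$W\setminus C\subseteq\overline{\inte W}$. By (a), each point of $C$ is a limit
of points of the sets $\partial J_k\subseteq W\setminus C$, and also of points
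of the sets $J_k\subseteq\R^M\setminus W$.
\end{proof}

The set $\Delta=\ms([-2,2]^M)$ is uniformly discrete. So there is $c>0$ with
$\#(\Delta\cap B_R(x))\leq cR^N$ for all $x$ and all $R\geq1$.

\begin{lem}\label{l.sparse}
For each $n$ and all sufficiently large $R$,
\[
 \#(\ms(V_n)\cap B_R(x))\leq\frac{2c}{n}R^N\qquad(x\in\R^N).
\]
\end{lem}

\begin{proof}
By (b) and (c), $V_n\cap(V_n+f)=\emptyset$ for $f\in F_n\setminus\{0\}$. So the
$n$ sets $\ms(V_n)+l_i=\ms(V_n+l_i^*)$, $i\leq n$, are pairwise disjoint subsets
of $\Delta$. With $r=\max_{i\leq n}|l_i|$, this gives
$n\cdot\#(\ms(V_n)\cap B_R(x))\leq c(R+r)^N$.
\end{proof}

\subsection{Unique ergodicity and entropy}
It remains to compare $\Gamma=\ms(W)$ with $\Gamma_n=\ms(W_n)$, using
$\Gamma=\Gamma_n\setminus\ms(V_n)$.

\begin{proof}[Proof of Theorem~\ref{t.example}]
By Lemma~\ref{l.proper}, $\Gamma$ is an irregular model set. Let
$P\subseteq\Gamma$ be finite and non-empty. By (F1), the set
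\[
 E_n=\{g\mid g+P\subseteq\Gamma_n\}=\ms\Big(\bigcap_{p\in P}(W_n-p^*)\Big)
\]
has uniform density. The set $E=\{g\mid g+P\subseteq\Gamma\}$ satisfies
$E\subseteq E_n$ and $E_n\setminus E\subseteq\ms(V_n)-P$. By
Lemma~\ref{l.sparse}, the numbers of points of $E$ and of $E_n$ in any large ball
$B_R(x)$ differ by at most $\#P\cdot2cR^N/n$. As $n$ is arbitrary, $E$ has
uniform density, and (F2) gives unique ergodicity.

To count patches, fix $n\geq2$ and let $R$ be large. For $l\in\Gamma$, the patch
$(\Gamma-l)\cap B_R(0)$ is determined by the two sets
\[
 (\Gamma_n-l)\cap B_R(0)\qquad\text{and}\qquad(\ms(V_n)-l)\cap B_R(0).
\]
Both lie in $\Delta\cap B_R(0)$, which has at most $cR^N$ points. Such a point
$g$ belongs to the first set if and only if $l^*+g^*\in W_n$. This is decided by
comparing each coordinate of $l^*$ with $2n$ numbers that depend only on $g$.
Hence there are at most $(4ncR^N+1)^M$ possibilities for the first set. By
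Lemma~\ref{l.sparse}, the second set has at most $2cR^N/n$ points. A set with at
most $u$ elements has at most $(eu/v)^v$ subsets with at most $v$ elements, for
$0<v\leq u$. Therefore
\[
 \limsup_{R\to\infty}\frac{\log p(R)}{R^N}\leq\frac{2c}{n}\log\frac{en}{2}.
\]
Letting $n\to\infty$, we conclude from (F3) that the entropy is zero.
\end{proof}

\end{document}
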